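\documentclass{amsart}
\usepackage{amscd,amssymb,amsmath}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Th}{\operatorname{TH}}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\Oi}{\Omega^{\infty}}
\newcommand{\xr}{\xrightarrow}

\begin{document}

\title[Splitting higher topological Hochschild homology]{When the higher topological Hochschild homology of Thom spectra splits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlichtkrull showed that the higher topological Hochschild homology of the Thom spectrum of an infinite loop map is the smash product of the Thom spectrum with a space. We determine how many deloopings this requires. Over a framed $m$-manifold $N=N_0\times\R$, the splitting holds for all $m$-fold loop maps and all ground rings if and only if the stable fundamental class of $N$ is represented by a map of spaces. For the $n$-fold iterated topological Hochschild homology of Thom spectra over the sphere, the least number of deloopings that always suffices is $n+2$ for $n\leq3$ and $n+1$ for $n\geq4$.
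\end{abstract}

\maketitle

\section{Introduction}
The Loday construction assigns a spectrum $\mathcal L_X(T,M)$ to a commutative $S$-algebra $T$, a $T$-module $M$ and a based space $X$. For $M=T$, the circle gives topological Hochschild homology and the torus $\T^n$ gives its $n$-fold iterate $\Th^{(n)}(T)$. Suppose that $T(f)$ is the Thom spectrum of an infinite loop map $f\co A\to BF$, and let $\mathbf A$ be the connective spectrum of $A$. The main theorem of Schlichtkrull \cite{Sch} is a natural equivalence
\begin{equation}\label{classical}
\mathcal L_X(T(f),M)\simeq M\wedge\Oi(\mathbf A\wedge X)_+.
\end{equation}
Rasekh, Stonek and Valenzuela \cite{RSV} extended the case $M=T(f)$ to infinite loop maps $A\to\Pic(R)$, where $R$ is any commutative $S$-algebra.

Many Thom spectra come from maps that deloop only finitely often. Both sides of (\ref{classical}) are still defined for such maps if $X$ is a framed manifold. Our aim is to decide exactly when they agree.

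By a \emph{framed cylinder} we mean a manifold $N=N_0\times\R$ of dimension $m\geq2$ with a trivialization of its tangent bundle, where $N_0$ is the interior of a compact smooth manifold and has a base point. We do not assume that $N_0$ is connected. Every finite based complex is homotopy equivalent to a framed cylinder. For an $E_m$ $R$-algebra $T$, the factorization homology $\int_NT$, formed in $R$-modules, is an algebra under $T$. For a right $T$-module $M$ and a grouplike $E_m$ space $A$ we put
$$
\mathcal L_N(T,M)=M\wedge_T\int_NT,\qquad B_NA=\Map_*(K,B^mA).
$$
Here $K$ is the complement of an open disc around the base point of $N$ in the one-point compactification $N^+$. In the commutative case these are the Loday construction and the space $\Oi(\mathbf A\wedge N)$.

The framing determines a stable fundamental class $[N]\in\pi_m^s(N^+)$. We say that a stable map between spaces \emph{desuspends} if it is represented by a based map between those spaces. An \emph{$E_m$ map} will always be a map of grouplike $E_m$ spaces.

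\begin{maintheorem}\label{main}
Let $N$ be a framed cylinder of dimension $m$, and fix $j\geq1$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The class $[N]$ desuspends to a map $S^m\to N^+$.
\item[(ii)] For every commutative $S$-algebra $R$, every $E_m$ map $f\co A\to\Pic(R)$ and every right $T(f)$-module $M$, there is a natural equivalence
$$
\mathcal L_N(T(f),M)\simeq M\wedge B_NA_+.
$$
\item[(iii)] For all such $R$ and $f$, the spectra $\int_NT(f)$ and $T(f)\wedge B_NA_+$ have isomorphic homotopy groups.
\item[(iv)] For $R=S$, Schlichtkrull's equivalence $\int_NT(f)\simeq T(f)\wedge B_NA_+$ extends from infinite loop maps to all $E_m$ maps $f\co A\to BF$, as a natural isomorphism in the stable homotopy category.
\item[(v)] For every $R$ and every $E_{m+j}$ map $f\co A\to\Pic(R)$, the $E_j$ $R$-algebras $\int_NT(f)$ and $T(f)\wedge B_NA_+$ are equivalent.
\end{enumerate}
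If \textup{(i)} fails, then the other conditions fail even when $A$ is required to have any prescribed connectivity.
\end{maintheorem}

The closest earlier result is due to Klang \cite[Proposition 3.8]{Kl}, who proved the splitting when $N$ is framed by an embedding in $\R^m$. Under the same embedding hypothesis there is an equivariant version in \cite{HHKWZ} and a multiplicative version in \cite[Theorem 4.2]{CGKW}. The collapse map of an embedding desuspends $[N]$, and our proof that (i) is sufficient is an adaptation of Klang's. The main new point is the converse: even an abstract isomorphism of homotopy groups forces (i).

For a torus the criterion can be evaluated, and in this case we also construct the counterexamples over the sphere spectrum.

\begin{maintheorem}\label{torus}
Let $m\geq n\geq1$. There is an equivalence of spectra
$$
\Th^{(n)}(T(f))\simeq T(f)\wedge\Big(\prod_{i=1}^n(B^iA)^{\binom ni}\Big)_+
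$$
for every $E_m$ map $f\co A\to BF$ if and only if
$$
m\geq\begin{cases}n+2&\text{for $n\leq3$,}\\ n+1&\text{for $n\geq4$.}\end{cases}
$$
In this range the equivalence is natural and holds over every ground ring $R$.
\end{maintheorem}

The drop at $n=4$ comes from the relations $\eta^3\neq0$ and $\eta^4=0$ for the stable Hopf map. For $n=1$ the splitting for $3$-fold loop maps is due to Blumberg, Cohen and Schlichtkrull \cite[Theorem 3]{BCS}; see \cite{BSS} for general $R$. They also showed that for $2$-fold loop maps the formula acquires a twist by $\eta$. Theorem \ref{torus} shows that this twist can change the homotopy type of $\Th(T(f))$, so their hypothesis cannot be weakened.

Theorem \ref{main} gives a uniform bound, independent of the framing.

\begin{maincorollary}\label{dimension}
The conditions of Theorem \ref{main} hold if $N$ is homotopy equivalent to a complex of dimension $d$ and $m\geq2d+1$.
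\end{maincorollary}

It also ties the required commutativity to the sphere of origin of elements of the stable stems.

\begin{maincorollary}\label{origin}
Let $W$ be a closed connected $n$-manifold and $n,k\geq1$. Suppose that $N=W\times\R^k$ is framed, with bordism class $\alpha\in\pi_nS$. If the conditions of Theorem \ref{main} hold, then $\alpha$ is in the image of $\pi_{n+k}(S^k)$. The converse holds if $k\geq n-1$ or if $W$ is a homology sphere.
\end{maincorollary}

For example, $S^1$, $S^3$ and $S^7$ with framings of Hopf invariant one require $3$, $7$ and $15$ deloopings respectively. These attain the bound in Corollary \ref{dimension}.

The counterexample to (iii) that we construct for a general $N$ is defined over an auxiliary ring $R$. We do not know whether $R=S$ can be used for every $N$. Proposition \ref{sphere} shows that it can for a class of manifolds that includes the tori of dimension at most three.

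\subsection*{Organization of the paper}
Section \ref{highersection} describes the factorization homology of a Thom spectrum in terms of $[N]$. In Section \ref{lannessection} we show that highly connected spaces can detect the failure of a stable class to desuspend. Theorem \ref{main} and its corollaries are proved in Section \ref{criterionsection}, and Theorem \ref{torus} in Section \ref{torussection}. Appendix \ref{appendix} contains the consequences of the Segal conjecture that we use.

\subsection{Notation and conventions}
We work in the $\infty$-categories of spaces and spectra \cite{Lu}. The sphere spectrum is $S$, stable cohomotopy is $\pi^*$, and $Q=\Oi\Si$. We regard $BF=\Oi\Sigma gl_1S$ as a component of $\Pic(S)$. The delooping $B^mA$ is $(m-1)$-connected. When a prime $p$ has been chosen, $H^*$ has coefficients in $\F_p$ and $X_p$ is the $p$-completion of $X$, taken in the sense of Bousfield and Kan if $X$ is a space.

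\section{Higher topological Hochschild homology of $E_m$ Thom spectra}\label{highersection}
This section fixes the geometric notation and recalls the twisted form of non-abelian Poincar\'e duality.

\subsection{Framed cylinders}
Let $D\subset N_0$ be the interior of a closed disc around the base point, and identify $D\times\R$ with $\R^m$ as a framed manifold. Stacking in the $\R$-direction makes $D\times\R\to N$ a map of $E_1$ algebras in framed manifolds. This gives the algebra map $T\to\int_NT$. With $K=N^+-(D\times\R)$ there is a cofiber sequence
\begin{equation}\label{cofiber}
K\xr{i}N^+\xr{\epsilon}S^m,
\end{equation}
which is the suspension of $N_0^+-D\to N_0^+\to S^{m-1}$.

By Atiyah duality, $\Sigma^{-m}\Si N^+$ is dual to $\Si N_+$. The class $[N]$ is by definition dual to the projection $N_+\to S^0$. Equivalently, it is the stable Pontryagin--Thom collapse map for the given framing. It satisfies $\epsilon[N]=1$, and it takes products of framed manifolds to smash products.

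\begin{lemma}\label{wedge}
The inclusion $i$ is equivalent to an inclusion $C\vee K'\to C\vee L'$, where $C$ is a finite wedge of circles and $K'\subset L'$ are simply connected finite complexes.
\end{lemma}
\begin{proof}
The space $N^+$ is the wedge of the suspensions $\Sigma U^+$ over the components $U$ of $N_0$. If $U$ is not compact, then $U^+$ is connected. If $U$ is compact, then a point of $U-D$ determines a splitting $\Sigma U^+\simeq S^1\vee\Sigma U$, compatible with the corresponding splitting for $U-D$. Removing $D$ does not disconnect $U^+$ in the first case or $U$ in the second.
\end{proof}

\subsection{Thom spectra}
Let $\mathbf P$ be a connective spectrum, let $P=\Oi\mathbf P$, and let $h\co A\to P$ be an $E_m$ map. Write $Y=B^mA$. From (\ref{cofiber}) we get a fiber sequence of loop spaces
\begin{equation}\label{fiber}
A\xr{\epsilon^*}\Map_*(N^+,Y)\xr{i^*}B_NA.
\end{equation}
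We define $h_N$ to be the composite
$$
h_N\co\Map_*(N^+,Y)\xr{(B^mh)_*}\Map_*(N^+,\Oi\Sigma^m\mathbf P)\xr{[N]^*}P.
$$
It is a loop map, and $h_N\epsilon^*\simeq h$.

\begin{proposition}[\cite{Kl}]\label{duality}
For an $E_m$ map $f\co A\to\Pic(R)$ there is a natural equivalence $\int_NT(f)\simeq T(f_N)$ of $E_1$ algebras under $T(f)$. If $f$ is an $E_{m+j}$ map, then it is an equivalence of $E_{j+1}$ algebras.
\end{proposition}
\begin{proof}
We recall the argument. The Thom spectrum functor is symmetric monoidal and preserves colimits \cite{ABG}. Hence $\int_NT(f)$ is the Thom spectrum of
$$
\int_NA\to\int_N\Pic(R)\to\Pic(R),
$$
where the second map is induced by $N\to*$. Non-abelian Poincar\'e duality \cite[Theorem 5.5.6.6]{Lu} identifies $\int_NA$ with $\Map_*(N^+,Y)$, naturally in $A$ and compatibly with framed embeddings and disjoint unions. For an infinite loop space this identification is Atiyah duality, so the second map becomes $[N]^*$. The last statement follows by applying the same argument to $N\times\R^j$.
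\end{proof}

\section{Maps from $B\Z/p$ and desuspension}\label{lannessection}
In this section $G=\Z/p$. We use a model of $BG$ that is an abelian topological group and has finite skeleta $BG^{(t)}$.

\subsection{Lannes' functor}
Let $T_G$ be the left adjoint of $H^*BG\otimes-$ on unstable modules over the Steenrod algebra. We need the following results from \cite{La}; the last two are in Sections 3.1 and 3.3 there.
\begin{enumerate}
\item[(L1)] The functor $T_G$ is exact and commutes with suspension. It is also left adjoint to $H^*BG\otimes-$ on unstable algebras. The canonical maps $T_GH^*X\to H^*X$, for $X$ a finite complex, and $T_GH^*BG\to H^*\Map(BG,BG)$ are isomorphisms.
\item[(L2)] If $X$ is simply connected of finite type, then $[BG,X]$ is the set of maps of unstable algebras $H^*X\to H^*BG$.
\item[(L3)] Suppose that $H^*X$ and $H^*X'$ are of finite type, and that $BG\times X'\to X$ induces an isomorphism $T_GH^*X\to H^*X'$. Then $X'_p\to\Map(BG,X_p)$ is an equivalence.
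\end{enumerate}
The next lemma is a form of the well-known injectivity of $H^*BG$ as an unstable algebra.

\begin{lemma}\label{lifting}
Let $q\co X\to X'$ be a map of simply connected spaces of finite type, and let $u\co BG\to X'$ be a map. If $u^*$ vanishes on the kernel of $q^*$, then $u$ lifts to $X$ up to homotopy.
\end{lemma}
\begin{proof}
Let $\Lambda\subset H^*X$ be the image of $q^*$. Then $u^*$ induces a map $\Lambda\to H^*BG$, which is adjoint to a ring homomorphism $(T_G\Lambda)^0\to\F_p$. By exactness, $(T_G\Lambda)^0$ is a subring of $(T_GH^*X)^0$. Every element of the larger ring satisfies $x^p=x$, so the extension is integral and all residue fields are $\F_p$. The homomorphism therefore extends, by lying over. Thus $u^*$ factors through $q^*$ as a map of unstable algebras, and (L2) applies.
\end{proof}

\subsection{Smashing with a stunted lens space}
For $t\geq1$ let $Z=BG/BG^{(t)}$, and let $z\co BG_+\to Z$ be the quotient map. The space $Z$ is $t$-connected. Smashing with a highly connected sphere makes every stable class desuspend, but smashing with $z$ does not.

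\begin{proposition}\label{stunted}
Let $L$ be a circle or a simply connected finite complex, and let $m\geq2$. Suppose that $\alpha\in\pi^s_m(L)$ does not desuspend. Then there is a prime $p$ such that, for every $t$, the stable map
$$
\alpha\wedge z\co S^m\wedge BG_+\to L\wedge Z
$$
does not desuspend.
\end{proposition}
\begin{proof}
The cokernel of $\pi_m(L)\to\pi_m^s(L)$ is finitely generated. We can therefore choose $p$ so that $\alpha$ is not in the image of
\begin{equation}\label{padic}
\pi_m(L_p)=\pi_m(L)\otimes\Z_p\to\pi_m^s(L)\otimes\Z_p.
\end{equation}
Identify $G\times BG$ with $\Map(BG,BG)$ by sending $(a,y)$ to $x\mapsto ax+y$, and put
$$
Z'=(G\times BG)/(\{0\}\times BG^{(t)}),\qquad Y=L\wedge Z,\qquad Y'=L\wedge Z'.
$$
Evaluation induces maps $BG_+\wedge Z'\to Z$ and $BG_+\wedge Y'\to Y$.

We claim that $T_GH^*Y\to H^*Y'$ is an isomorphism and that the composite
$$
\Si Y'\to F(BG_+,\Si Y)\to(\Si Y)^{tG}
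$$
is a $p$-adic equivalence, where $G$ acts trivially in the Tate construction. The corresponding statements for the projection $BG\times BG^{(t)}\to BG^{(t)}$ and the evaluation $BG\times(G\times BG)\to BG$ hold by (L1) and Theorem \ref{segal}(a). Passing to cofibers proves them for $Z'$ and $Z$. Induction over the cells of $L$ then proves the claim.

Now consider the commutative square
$$
\begin{CD}
\pi_m(Y'_p)@>>>\pi_m\Map(BG,Y_p)\\
@VVV @VVV\\
\pi_m((QY')_p)@>>>\pi_m\Map(BG,(QY)_p).
\end{CD}
$$
By the claim and (L3), the top map is bijective and the bottom map is injective. The point $(1,0)$ of $Z'$ defines a map $\iota\co L\to Y'$, and the bottom map takes $\iota_*\alpha$ to $\alpha\wedge z$. So if $\alpha\wedge z$ desuspends, then $\iota_*\alpha$ comes from $\pi_m(Y'_p)$.

The point $(1,0)$ does not lie in the base point component of $Z'$. Hence the map $S^0\to Z'$ that it defines has a retraction, and so does $\iota$. Applying this retraction shows that $\alpha$ is in the image of (\ref{padic}), a contradiction.
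\end{proof}

\section{The splitting criterion}\label{criterionsection}
We first indicate the idea. In view of Proposition \ref{duality}, a splitting should arise from a section of $i^*$ in (\ref{fiber}) on which $f_N$ is trivial. If there were such a section for the stabilization map $Y\to QY$ with $Y=N^+$, then the identity map of $N^+$ would produce a desuspension of $[N]$. However, only $(m-1)$-connected spaces $Y$ are allowed. We shall replace $N^+$ by the smash product of one of its summands with $Z$, and the identity map by a family of maps parametrized by $BG$. Lemma \ref{lifting} then makes the obstruction visible in cohomology.

\subsection{Construction of the splitting}
\begin{proposition}\label{sufficient}
Condition \textup{(i)} of Theorem \ref{main} implies \textup{(ii)}, \textup{(iv)} and \textup{(v)}.
\end{proposition}
\begin{proof}
Write $N^+\simeq C\vee L'$ as in Lemma \ref{wedge}. Since $\pi_m(C)=0$, the $C$-component of $[N]$ vanishes, and $[N]$ is represented by a map $S^m\to L'$. As $\epsilon[N]=1$, the resulting map $K'\vee S^m\to L'$ is a homology isomorphism of simply connected spaces. Hence $K\vee S^m\simeq N^+$. Projection onto $K$ gives a based map $\rho\co N^+\to K$ such that $\rho i\simeq\mathrm{id}$ and $\rho[N]$ is stably null. We fix these homotopies once and for all.

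Let $f\co A\to\Pic(R)$ be an $E_m$ map and let $Y=B^mA$. Then $\rho^*$ is a section of $i^*$, and $f_N\rho^*$ has a nullhomotopy that is natural in $f$. Give $B_NA$ the constant map to $\Pic(R)$. We obtain a map of left $A$-modules in spaces over $\Pic(R)$,
$$
\mu\co A\times B_NA\to\Map_*(N^+,Y),\qquad(a,b)\mapsto\epsilon^*(a)\cdot\rho^*(b).
$$
It is an equivalence because (\ref{fiber}) is a fiber sequence of loop spaces. Taking Thom spectra gives a natural equivalence of left $T(f)$-modules $T(f)\wedge B_NA_+\simeq\int_NT(f)$. Applying $M\wedge_{T(f)}-$ proves (ii).

If $f$ is an $E_{m+j}$ map, then $\mu$ and its homotopy over $\Pic(R)$ are obtained by looping $j$ times the same construction for $B^{m+j}f$. This proves (v).

If $f$ is an infinite loop map, then $\mu$ is induced by the stable map $(\epsilon,\rho)\co N^+\to S^m\vee K$. Schlichtkrull's equivalence comes from the map $\int_NA\to A\times B_NA$ whose components are induced by $N\to*$ and by passage to the quotient by $A$; see \cite[Section 4]{Sch}. This is the map induced by $([N],i)\co S^m\vee K\to N^+$. The two stable maps are mutually inverse as maps under $S^m$, which proves (iv).
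\end{proof}

\subsection{The obstruction}
Assume now that $[N]$ does not desuspend. If all the components of a stable class in a finite wedge desuspend, then so does their sum. By Lemma \ref{wedge} there is thus a map $\lambda\co N^+\to L$, with $L$ a circle or a simply connected finite complex, such that $\alpha=\lambda[N]$ does not desuspend. Choose $p$ as in Proposition \ref{stunted} and set
$$
Y=L\wedge Z,\qquad A=\Omega^mY,\qquad P=\Omega^mQY.
$$
Let $h\co A\to P$ be the $E_m$ map induced by $Y\to QY$, and let $\Phi$ and $\Phi_N$ be the fibers of $h$ and $h_N$. From (\ref{fiber}) we get a fiber sequence
\begin{equation}\label{Phi}
\Phi\to\Phi_N\to B_NA.
\end{equation}
All these spaces are of finite type, and their connectivity tends to infinity with $t$. We take $t$ large enough that they are all $(j+1)$-connected.

\begin{lemma}\label{obstruction}
\textup{(a)} Some class in $H^*P$ is annihilated by $h^*$ but not by $h_N^*$.

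\textup{(b)} For some $d$ we have $\dim H^d(\Phi_N)<\dim H^d(\Phi\times B_NA)$.
\end{lemma}
\begin{proof}
Let $u\co BG\to\Map_*(N^+,Y)$ be adjoint to $\lambda\wedge z$. Then $h_Nu$ is adjoint to $\alpha\wedge z$, so by Proposition \ref{stunted} it does not lift along $h$. Lemma \ref{lifting} now gives (a).

Suppose that (b) fails. Then the Serre spectral sequence of (\ref{Phi}) collapses, so $H^*(B_NA)\to H^*(\Phi_N)$ is injective. By Lemma \ref{lifting}, $i^*u$ lifts to $\Phi_N$. In other words, there is a map $v\co BG\to\Map_*(N^+,Y)$ with $i^*v\simeq i^*u$ and $h_Nv$ null. Applying $[BG,-]$ to (\ref{fiber}) gives an exact sequence of groups, so $u\simeq\epsilon^*(w)\cdot v$ for some $w\co BG\to A$. Since $h_N$ is a loop map, $h_Nu\simeq hw$, a contradiction.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.}
Clearly (ii) implies (iii). By Proposition \ref{sufficient}, it remains to show that (iii), (iv) and (v) fail in the situation above.

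Suppose that (iv) holds. Give $P$ the constant infinite loop map to $BF$, and regard $h$ as a map over $BF$. The equivalence for $A$, followed by the projection that collapses $B_NA$, is a map
$$
r\co\Si\Map_*(N^+,Y)_+\to\Si A_+.
$$
The corresponding map for $P$ is induced by $[N]^*$. Naturality therefore gives $\Si h_+\circ r\simeq\Si(h_N)_+$, which contradicts Lemma \ref{obstruction}(a).

For (iii), let $R=H\F_p\wedge\Omega P_+$. Taking fibers is a symmetric monoidal equivalence from spaces over $P$ to $\Omega P$-modules in spaces. Composing with $H\F_p\wedge(-)_+$ gives a symmetric monoidal functor to $R$-modules that preserves colimits. This is the Thom spectrum functor of its restriction to points, which is an infinite loop map $\theta\co P\to\Pic(R)$. For $f=\theta h$ we have $f_N=\theta h_N$, and hence
$$
\int_NT(f)\simeq H\F_p\wedge(\Phi_N)_+,\qquad
T(f)\wedge B_NA_+\simeq H\F_p\wedge(\Phi\times B_NA)_+.
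$$
By Lemma \ref{obstruction}(b), the $d$th homotopy groups of these spectra have different finite orders.

For (v), apply the same construction to the $E_{m+j}$ map $\Omega^jh$, with $R=H\F_p\wedge\Omega^{j+1}P_+$. The two $E_j$ algebras to be compared are now
$$
H\F_p\wedge(\Omega^j\Phi_N)_+\quad\text{and}\quad H\F_p\wedge\Omega^j(\Phi\times B_NA)_+.
$$
An equivalence between them is a map of $E_j$ $H\F_p$-algebras. It respects the augmentations, since these are the zeroth Postnikov sections. Taking $j$-fold bar constructions gives $H\F_p\wedge(\Phi_N)_+\simeq H\F_p\wedge(\Phi\times B_NA)_+$, again contradicting Lemma \ref{obstruction}(b).

The statement about connectivity follows by increasing $t$.\qed

\medskip
\noindent\textit{Proof of Corollary \ref{dimension}.}
A closed component of $N_0$ would force $d\geq m-1$, which is excluded. So $N^+$ is simply connected. By Poincar\'e duality it is $(m-d-1)$-connected. The Freudenthal theorem shows that $\pi_m(N^+)\to\pi_m^s(N^+)$ is onto when $m\leq2(m-d)-1$.\qed

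\medskip
\noindent\textit{Proof of Corollary \ref{origin}.}
We have $N^+\simeq S^k\vee\Sigma^kW$, and the first component of $[N]$ is $\alpha$. If $k\geq n-1$, then the second component desuspends by the Freudenthal theorem. If $W$ is a homology sphere, then it desuspends because $\Sigma^kW\simeq S^{n+k}$.\qed

\section{Iterated topological Hochschild homology}\label{torussection}
For Theorem \ref{torus} we need counterexamples over $S$. We shall construct $E_m$ maps $f\co A\to BF$ that are nullhomotopic as maps of spaces but for which $f_N$ is essential.

\subsection{Counterexamples over the sphere spectrum}
The nullhomotopy comes from Newton's identities.

\begin{lemma}\label{newton}
Let $\mathbf R$ be a homotopy commutative ring spectrum, $X$ a connected based space, and $\zeta\in\tilde{\mathbf R}^q(X)$ a class of even degree. Let $r\geq1$, and let $c\co\Sigma^{qr}\mathbf R\to\mathbf E$ be a map of spectra with $rc=0$. If $g\co\Sigma X\to\Oi\Sigma\mathbf E$ is adjoint to $c(\zeta^r)$, then $\Omega^2g$ is nullhomotopic as a based map.
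\end{lemma}
\begin{proof}
Let $s_k\in\tilde{\mathbf R}^{qk}(\Omega\Sigma X)$ be represented by the loop map extending $\zeta^k$, so that $\Omega g=c(s_r)$. Let $e_k$ be the pullback of the external power $\zeta^{\wedge k}$ along the stable James--Hopf map $\Si\Omega\Sigma X\to\Si X^{\wedge k}$.

Under the multiplication map $X^l\to\Omega\Sigma X$, the classes $s_k$ and $e_k$ pull back to the $k$th power sum and the $k$th elementary symmetric polynomial in the $l$ copies of $\zeta$. These copies commute because $q$ is even. By the James splitting, the maps $X^l\to\Omega\Sigma X$ are jointly injective in $\mathbf R$-cohomology. Hence Newton's identity
$$
s_r=(-1)^{r-1}re_r+\sum_{0<k<r}(-1)^{k-1}e_ks_{r-k}
$$
holds on $\Omega\Sigma X$. Pull it back along the evaluation $\sigma\co\Sigma\Omega^2\Sigma X\to\Omega\Sigma X$. Products of reduced classes vanish on a suspension, so $\sigma^*c(s_r)=\pm rc(\sigma^*e_r)=0$. This class is adjoint to $\Omega^2g$.
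\end{proof}

\begin{proposition}\label{sphere}
Let $N=W\times\R$ be a framed cylinder with $W$ closed and connected of dimension $n$, and let $\alpha\in\pi_nS$ be its bordism class. Suppose that $\alpha x\neq0$ for some $x\in\pi_eS$ with $e>0$. Then there is an $E_{n+1}$ map $f\co A\to BF$ such that the spectra $\int_NT(f)$ and $T(f)\wedge B_NA_+$ are not equivalent.
\end{proposition}
\begin{proof}
We may assume that the order $r$ of $x$ is a power of a prime $p$. Apply Lemma \ref{powers} to $\alpha x$. It gives a finite complex $V$ and, for arbitrarily large even $q$, a class $\zeta_0\in\pi^q(QS^q)$ and a stable map $\gamma\co\Sigma^{qr}V_+\to QS^q$ such that $\alpha x\,\gamma^*(\zeta_0^r)\neq0$. Put $b=qr-n-1$ and $a=b-e$. Choose $q$ so large that
\begin{equation}\label{range}
q>n+2,\qquad a\geq0,\qquad qr-1+\dim V\leq2b-1.
\end{equation}

We first construct $f$. Let $\mathbf R=\Si B\T^a_+$, with the multiplication induced by the group structure of $B\T^a$. Let $\tau\in\pi^{-1}(B\T_+)$ be the class in Lemma \ref{circle}. Translation between the components $Q_0S^0$ and $Q_1S^0$ gives an isomorphism of groups
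\begin{equation}\label{translation}
\pi^{-b}(B\T^a_+)=\pi_b\Map(B\T^a,Q_0S^0)\cong\pi_b\Map(B\T^a,Q_1S^0)=[\Sigma^b\mathbf R,gl_1S].
\end{equation}
Let $c\co\Sigma^{qr}\mathbf R\to\Sigma^{n+1}gl_1S$ correspond to $x\tau^{\wedge a}$. Then $rc=0$. Set
$$
X=QS^q\wedge B\T^a_+,\qquad\zeta=\zeta_0\wedge\mathrm{id}\in\tilde{\mathbf R}^q(X).
$$
We have $\zeta^r=\zeta_0^r\wedge[r]$, where $[r]$ is the $r$th power map of $B\T^a$. Let $g\co\Sigma X\to B^{n+1}BF$ be adjoint to $c(\zeta^r)$, and let $f=\Omega^{n+1}g$. By Lemma \ref{newton}, $f$ is nullhomotopic as a map of spaces.

Next we show that $f_N$ is essential. Let $\lambda\co N^+\to S^1$ be induced by $W\to*$, so that $\lambda[N]=\alpha$. The composite
$$
X\to\Omega\Sigma X\xr{\lambda^*}\Map_*(N^+,\Sigma X)\xr{f_N}BF
$$
represents $\pm\alpha c(\zeta^r)\in[\Si X,\Sigma gl_1S]$. Up to sign, the pullback of this class along $\gamma\wedge\mathrm{id}$ is adjoint to
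\begin{equation}\label{composite}
\Sigma^{qr-1}V_+\xr{\alpha\gamma^*(\zeta_0^r)}S^b\xr{[r]^*c}F(B\T^a_+,gl_1S).
\end{equation}
By (\ref{range}) and the Freudenthal theorem, the first map desuspends. Thus (\ref{composite}) is a composite of maps of spaces with target $\Map(B\T^a,Q_1S^0)$. The translation used in (\ref{translation}) is an equivalence of spaces, and it carries this composite to
$$
\pm\,\alpha x\,\gamma^*(\zeta_0^r)\wedge([r]^*\tau)^{\wedge a}.
$$
This class is non-zero by Lemma \ref{circle}. So $f_N$ is essential.

Since $f$ is nullhomotopic, $T(f)\wedge B_NA_+\simeq\Si(A\times B_NA)_+$. This spectrum has a map to $S$ that is an isomorphism on $\pi_0$. The space $\Map_*(N^+,\Sigma X)$ is simply connected, so such a map from $T(f_N)$ would be a Thom class in stable cohomotopy and would trivialize $f_N$. By Proposition \ref{duality}, the two spectra are not equivalent.
\end{proof}

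\subsection{The torus}\mbox{}

\noindent\textit{Proof of Theorem \ref{torus}.}
Suppose first that $m=n+k$ with $k\geq1$, and give $N=\T^n\times\R^k$ its invariant framing. Then $\int_NT\simeq\Th^{(n)}(T)$ by the product formula for factorization homology \cite{AF}. The splitting $\Sigma\T_+\simeq S^1\vee S^2$ gives
$$
N^+\simeq\bigvee_{I\subset\{1,\dots,n\}}S^{k+|I|},
$$
and $K$ is equivalent to the wedge over the proper subsets. Hence $B_NA$ is the product in the statement.

The invariantly framed circle has fundamental class $(\eta,1)\co S^1\to S^0\vee S^1$. The component of $[N]$ indexed by $I$ is therefore $\pm\eta^{n-|I|}$. Every power of $\eta$ desuspends to $S^2$, while $\pi_m(S^1)=0$. So $[N]$ desuspends if and only if $k\geq2$ or $\eta^n=0$, and the latter condition means $n\geq4$. In these cases Theorem \ref{main} gives the equivalence.

Let $k=1$ and $n\leq3$. For the class $\bar\kappa\in\pi_{20}S$, the $2$-primary element $\nu\bar\kappa$ has order $8$ by \cite{MMO}. Hence $\eta^3\bar\kappa=4\nu\bar\kappa\neq0$. Proposition \ref{sphere}, with $\alpha=\eta^n$ and $x=\bar\kappa$, gives a counterexample.

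Finally let $m=n$. Take $f$ to be the constant $E_n$ map on $\Omega^nY$, where $Y=S^{2l}$ and $2l>n+1$. The two sides are then the suspension spectra of
$$
\Map(\T^n,Y)_+\quad\text{and}\quad\Big(Y\times\prod_{i=1}^n(\Omega^iY)^{\binom ni}\Big)_+.
$$
The cell structure of $\T^n$ bounds the rational Betti numbers of $\Map_*(\T^n,Y)$ by those of $\prod_{i=1}^n(\Omega^iY)^{\binom ni}$. An equivalence would therefore force the rational Serre spectral sequence of $\Map(\T^n,Y)\to Y$ to collapse. The same would hold for the free loop fibration of $Y$, which is a retract of this fibration. But for an even sphere that spectral sequence has a non-zero differential on $H^{4l-2}(\Omega Y;\mathbb Q)$, as the minimal model in \cite{VS} shows.\qed

\appendix
\section{Transfer classes in stable cohomotopy}\label{appendix}
We state the two forms of the Segal conjecture needed above, and deduce the non-vanishing results used in Proposition \ref{sphere}.

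\subsection{The Segal conjecture}
\begin{theorem}[\cite{Ca,LMM}]\label{segal}
\textup{(a)} Let $G=\Z/p$. The canonical maps
$$
\Si X_+\to(\Si X_+)^{tG}\quad\text{and}\quad\Si\Map(BG,BG)_+\to(\Si BG_+)^{tG},
$$
where $X$ is a finite complex and the actions are trivial, are $p$-adic equivalences.

\textup{(b)} Let $\Gamma\to\Gamma'$ be a surjection of finite $p$-groups. The norm followed by inflation,
$$
\Si B\Gamma'_+\to F(B\Gamma'_+,S)\to F(B\Gamma_+,S),
$$
has a left inverse after $p$-completion.
\end{theorem}

Indeed, Carlsson's theorem identifies $F(B\Gamma_+,S)_p$ with the completed fixed points of the $\Gamma$-equivariant sphere spectrum. The map in (b) is the inclusion of a summand in the tom Dieck splitting, and the case $\Gamma=G$ gives the first map in (a). By \cite{LMM}, the completion of $F(BG_+,\Si BG_+)$ is that of $\Si\Map(BG,BG)_+\vee\Si(BG\times BG)_+$, with the second summand included by the norm. This gives the rest of (a).

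Below we pass several times from a homotopy limit to a finite stage. In each case we first complete at $p$. The homotopy groups of the stages are then finitely generated $\Z_p$-modules, so there is no $\lim^1$ term.

\subsection{Two non-vanishing results}
\begin{lemma}\label{powers}
Let $y\in\pi_*S$ be a non-zero element of $p$-power order, and let $r\geq1$. There is a finite complex $V$ with the following property. For arbitrarily large even $q$ there are a class $\zeta_0\in\pi^q(QS^q)$ and a stable map $\gamma\co\Sigma^{qr}V_+\to QS^q$ such that $y\,\gamma^*(\zeta_0^r)\neq0$.
\end{lemma}
\begin{proof}
For $q>0$, the spectrum $\Si(QS^q)_+$ is the free commutative $S$-algebra $\bigvee_{k\geq0}D_kS^q$ on $S^q$. Let $\zeta_0$ be the projection onto $D_1S^q=S^q$. The $r$-fold diagonal of $QS^q$ induces a map of commutative $S$-algebras. Since the reduced diagonal of $S^q$ is null, this is the free map on the stable diagonal $S^q\to\bigvee_rS^q$. It follows that the restriction of $\zeta_0^r$ to $D_rS^q$ is the transfer $D_rS^q\to S^{qr}$.

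The spectrum $D_rS^q$ is the Thom spectrum of $q\xi$, where $\xi$ is the permutation bundle over $B\Sigma_r$. Let $\Gamma$ be a Sylow $p$-subgroup of $\Sigma_r$, and let $\mathrm{tr}\in\pi^0(B\Gamma_+)$ be the transfer class of $E\Gamma\to B\Gamma$. By Theorem \ref{segal}(b), $y\cdot\mathrm{tr}$ is non-zero on some finite skeleton $V$ of $B\Gamma$. Let $V'$ be the next skeleton. The rational Pontryagin classes of $\xi$ vanish, so $q\xi$ is trivial over $V'$ for all sufficiently large and divisible $q$. A trivialization defines $\gamma\co\Sigma^{qr}V_+\to D_rS^q$.

The inclusion of the preimage of $V$ in $E\Gamma$ into that of $V'$ is nullhomotopic. Over the preimage of $V$, the chosen trivialization is therefore homotopic to the tautological one, up to orientation. The pullback of $E\Sigma_r$ to $B\Gamma$ consists of $[\Sigma_r:\Gamma]$ copies of $E\Gamma$, and for even $q$ all permutations act on $S^{qr}$ with degree one. Hence
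$$
\gamma^*(\zeta_0^r)=\pm[\Sigma_r:\Gamma]\,\Sigma^{qr}(\mathrm{tr}|_V).
$$
The index is prime to $p$, and the lemma follows.
\end{proof}

\begin{lemma}\label{circle}
Let $\tau\in\pi^{-1}(B\T_+)$ be the restriction of the norm $\Sigma\Si B\T_+\to F(B\T_+,S)$ to the bottom cell. Let $X$ be a finite spectrum, let $y\in\pi^*(X)$ be a non-zero class of $p$-power order, and let $r$ be a power of $p$. Then $y\wedge([r]^*\tau)^{\wedge a}$ is non-zero in $\pi^*(X\wedge B\T^a_+)$ for all $a\geq0$.
\end{lemma}
\begin{proof}
The transfers $\Sigma\Si B\T_+\to\Si(BC_{p^k})_+$ are compatible with the norm maps and with restriction from $\T$ to $C_{p^k}$. They induce a $p$-adic equivalence to the homotopy limit over $k$; see \cite[Section II.4]{NS}. The bottom cell splits off $\Sigma\Si B\T_+$. So for some $k$, the class $y$ has non-zero image in the $p$-completed homotopy of $F(X,S)\wedge(BC_{p^k})_+$.

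Apply Theorem \ref{segal}(b) to the $r$th power map $C_{rp^k}\to C_{p^k}$. It shows that $y\wedge[r]^*\tau$ has non-zero restriction to $X\wedge(BC_{rp^k})_+$ in $p$-completed cohomotopy. Hence $y\wedge[r]^*\tau$ is non-zero on $X\wedge\mathbb CP^l_+$ for some $l$. This is again a class of $p$-power order on a finite spectrum, so the lemma follows by induction on $a$.
\end{proof}

\end{document}
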